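\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pv}{\mathrm{p.v.}}

\begin{document}

\title[Hilbert transforms along space curves]{Hilbert transforms along space curves with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Hilbert transform along the variable curves $s\mapsto (s,P_1(x,s),P_2(x,s))$ is bounded on $L^p(\R^3)$ for all $p\in(1,\infty)$. Here $P_1$ and $P_2$ are polynomials in $s$ without constant and linear terms, whose coefficients are arbitrary measurable functions of the first coordinate $x$. This extends the planar theorems of Guo, Hickman, Lie and Roos and of Lie for polynomial curves to three dimensions.

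The main step is an estimate for a square function in which the direction of the Littlewood--Paley projections depends measurably on $x$. It yields weighted $L^q(L^p)$-bounds for singular Radon transforms of codimension two over a base of any dimension. As an example we treat polynomially modulated Hilbert transforms along variable plane curves.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the $L^p$-boundedness of the Hilbert transform along variable curves:
\begin{equation}\label{eq:H}
Hf(x,y)=\pv\int_{\R} f(x-s,y-P(x,s))\,\frac{ds}{s},\qquad P(x,s)=\sum_{j=2}^N a_j(x)s^j .
\end{equation}
Here $x\in\R$, $y\in\R^m$, and the coefficients $a_j:\R\to\R^m$ are measurable. No continuity, size or nondegeneracy condition is imposed on them.

Operators of this kind come from the problems of Zygmund and Stein on averages and singular integrals along vector fields (see the survey \cite{DP}). For straight lines in the plane, that is $m=1$ and $P(x,s)=a(x)s$, Bateman and Thiele \cite{BT} proved boundedness for $p\in(3/2,\infty)$. Recent work on Lipschitz fields in the plane can be found in \cite{OAI,Zyg}.

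For the curved operator \eqref{eq:H} the case $m=1$ is well understood. Guo, Hickman, Lie and Roos \cite{GHLR} obtained the range $p\in(1,\infty)$ for monomials $a(x)s^j$, and Yu and Li \cite{YL} did so for a class of curves $a(x)\gamma(s)$. Lie \cite{Lie} proved the same range for a large class of non-flat curves, which contains all polynomials in \eqref{eq:H}.

Much less is known for $m\geq 2$. For $p=2$, Plancherel's theorem in $y$ reduces \eqref{eq:H} to the maximal oscillatory integral of Stein and Wainger \cite{SW}, whatever the value of $m$. For $p\neq2$ there are results on dilates of a fixed monomial curve (see \cite{Wan}), where every coefficient points along a fixed axis. To our knowledge, boundedness for coefficients of variable direction has been open for every $p\neq 2$, already for the parabolas $(s,a(x)s^2)$ in $\R^3$. Our first result settles this question in three dimensions.

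\begin{theorem}\label{thm:intro}
Let $m=2$, $N\geq 2$ and $p\in(1,\infty)$. There is a constant $C$, depending only on $N$ and $p$, such that for all measurable $a_2,\ldots,a_N:\R\to\R^2$ and all Schwartz functions $f$,
\[
\|Hf\|_{L^p(\R^3)}\leq C\|f\|_{L^p(\R^3)} .
\]
\end{theorem}

The new difficulty lies in the part of $H$ which does not oscillate. At the scale $|s|\approx 2^{-k}$, the term $a_j(x)s^j$ starts to matter at the frequencies $\eta$ with $|a_j(x)\cdot\eta|\approx 2^{jk}$. For $m=1$ these sets are essentially dyadic intervals. A single Littlewood--Paley decomposition then serves all $x$, and vector-valued maximal inequalities in $x$ apply. For $m=2$ the sets are strips which rotate with $x$. Moreover, their direction at $x$ may be chosen to fit the averages of $f$ around $x$ at all scales. The next result shows that such a choice gains at most a constant factor.

\begin{theorem}\label{thm:sqintro}
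Let $\Psi\in C_c^\infty(\R\setminus\{0\})$, $r\in\N$ and $p\in(1,\infty)$. Let $E_k$ denote averaging in $x\in\R^d$ over the dyadic cubes of side length $2^{-k}$. There is a constant $C$ such that for all measurable $b:\R^d\to\R^2$ and all $f\in L^p(\R^d\times\R^2)$,
\[
\Big\|\Big(\sum_{k\in\Z}\big|\Psi(2^{-rk}b(x)\cdot D_y)E_kf(x,y)\big|^2\Big)^{1/2}\Big\|_{L^p(\R^d\times\R^2)}\leq C\|f\|_{L^p(\R^d\times\R^2)} .
\]
\end{theorem}

To prove this we fix a small $\delta>0$ and work on one frequency annulus at a time. We discard the strips until they have met a fraction $\delta$ of the energy of $f$. From then on the direction of $b(x)$ can be replaced by one of $O(1/\delta)$ directions which are attached to a stopping cube and do not depend on $b$. The choice among these directions costs a factor $\sqrt{\log(1/\delta)}$ in $L^p$, and all errors are $O(\sqrt\delta)$ in $L^2$. The logarithm comes from the inequality of Chang, Wilson and Wolff \cite{CWW}. Its use for choosing among finitely many multipliers is due to Grafakos, Honz\'\i k and Seeger \cite{GHS}; see \cite{Dem} for directional operators. Playing small $L^2$-errors against slowly growing $L^p$-bounds is a familiar device in the theory of Carleson's operator.

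Theorem \ref{thm:intro} will be derived from Theorem \ref{thm:main}, which allows $x\in\R^d$, mixed norms and $A_q$-weights. It also allows any $m$, as long as each coefficient stays in a plane of its own. We do not treat linear terms, nor unrestricted coefficients for $m\geq3$ (see Remark \ref{rem:scope}).

\medskip

\textbf{Overview}
Section \ref{sec:prelim} collects the facts on martingales, Littlewood--Paley theory and oscillatory integrals that we need. Theorem \ref{thm:sqintro} is proved in Section \ref{sec:square}. Section \ref{sec:radon} contains the main result on singular Radon transforms and the proof of Theorem \ref{thm:intro}. Section \ref{sec:example} gives an application to modulated operators.

\medskip

\textbf{Notation}
We use variables $x\in\R^d$ and $y\in\R^m$. Fourier multipliers are written as functions of $D=D_y=-i\nabla_y$ and act in $y$, and $\hat f(x,\eta)$ is the unitary Fourier transform in $y$. Convolutions act in $x$. For a kernel $\phi$ on $\R^d$ we put $\phi_k(x)=2^{kd}\phi(2^kx)$ and $\tau_w\phi=\phi(\cdot-w)$. We abbreviate $\|(\sum_k|g_k|^2)^{1/2}\|_{L^p}$ to $\|(g_k)_k\|_{L^p(\ell^2)}$. The constants $C,c>0$ may change at each occurrence, and never depend on the measurable coefficients.

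\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic martingales}

Let $I_k(x)$ be the dyadic cube of side length $2^{-k}$ which contains $x$, and let $E_kF(x)$ be the average of $F$ over $I_k(x)$. For a dyadic martingale $g=(g_l)$, let $d_lg(x)\in\C^{2^d}$ be the list of values of $g_{l+1}-g_l$ on the children of $I_l(x)$. We write $d_lF$ if $g_l=E_lF$, and we put
\[
WF=\Big(\sup_{l\in\Z}|E_lF|^2+\sum_{l\in\Z}|d_lF|^2\Big)^{1/2}.
\]
Note that $|d_lF|\leq 2^dE_l|E_{l+1}F-E_lF|$. Hence the Fefferman--Stein inequality and Burkholder's square function inequality for $\ell^2$-valued martingales give
\begin{equation}\label{eq:W}
\|(WF_i)_i\|_{L^p(\ell^2)}\leq C\|(F_i)_i\|_{L^p(\ell^2)},\qquad p\in(1,\infty).
\end{equation}
If $\varphi\in C_c^\infty(\R^d)$ has integral one, then by \cite[Section 3]{JSW},
\begin{equation}\label{eq:JSW}
\|(\varphi_k*F-E_kF)_k\|_{L^p(\ell^2)}\leq C\|F\|_{L^p},\qquad p\in(1,\infty).
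\end{equation}

We use the good-$\lambda$ inequality of \cite{CWW} in the following integrated form.

\begin{lemma}\label{lem:CWW}
Let $(g_l)_{l\geq k}$ be a dyadic martingale on a dyadic cube $I$ of side length $2^{-k}$. Put $g^*=\sup_{l\geq k}|g_l|$ and $Sg=(|g_k|^2+\sum_{l\geq k}|d_lg|^2)^{1/2}$. Then for $A\geq2$,
\[
\int_{I\cap\{g^*>4ASg\}}(g^*)^2\,dx\leq Ce^{-A^2/32}\sup_{l\geq k}\int_I|g_l|^2\,dx .
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Let $\lambda>0$, and let $\tau$ be the first index with $|g_\tau|>\lambda$. On the set $\{g^*>2\lambda,\ Sg\leq\lambda/A\}$ we have $\tau>k$ and $|g_\tau|\leq 3\lambda/2$. On this set the real or imaginary part of $g_l-g_\tau$ therefore exceeds $\lambda/4$ in modulus for some $l>\tau$, while $\sum_l|d_lg|^2\leq(\lambda/A)^2$.

The function $|d_lg|$ dominates $|g_{l+1}-g_l|$ and is constant on the cubes of side length $2^{-l}$. The maximal Azuma--Hoeffding inequality, applied after time $\tau$, thus yields
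\[
|\{g^*>2\lambda,\ Sg\leq\lambda/A\}|\leq 4e^{-A^2/32}|\{g^*>\lambda\}| .
\]
If $2^{n+1}<g^*\leq 2^{n+2}$ and $g^*>4ASg$, then $Sg\leq 2^n/A$. Take $\lambda=2^n$, multiply by $4^{n+2}$, sum over $n\in\Z$ and apply Doob's inequality.
\end{proof}

\subsection{Littlewood--Paley theory and shifted averages}

The standard results quoted here can be found in \cite{Gra}. Let $p\in(1,\infty)$. We write $M_x$ and $M_y$ for the Hardy--Littlewood maximal operators in $x$ and $y$. For a unit vector $u\in\R^m$, let $M_u$ be the one-dimensional maximal operator along the lines parallel to $u$. By the Fefferman--Stein inequality these operators are bounded on $L^p(\ell^2)$, uniformly in $u$.

Let $\Theta\in C_c^\infty(\R\setminus\{0\})$. Then
\begin{equation}\label{eq:Mu}
|\Theta(t\,u\cdot D)g|\leq CM_ug,\qquad t\in\R .
\end{equation}
For $b\in\R^m$ and $r\in\N$, Littlewood--Paley theory on the lines parallel to $b$ gives
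\begin{align}
\|(\Theta(2^{-rk}b\cdot D)g)_k\|_{L^p(\ell^2)}&\leq C\|g\|_{L^p},\label{eq:LP}\\
\Big\|\sum_k\Theta(2^{-rk}b\cdot D)g_k\Big\|_{L^p}&\leq C\|(g_k)_k\|_{L^p(\ell^2)},\label{eq:LPdual}
\end{align}
with $C$ independent of $b$. These estimates also hold for $\ell^2$-valued functions.

The next lemma is well known. Shifted averages were applied to variable curves in \cite{GHLR,Lie}.

\begin{lemma}\label{lem:shift}
Let $\phi\in C^1(\R^d)$ satisfy $|\phi(x)|+|\nabla\phi(x)|\leq(1+|x|)^{-d-1}$, and let $w\in\R^d$. Then
\begin{equation}\label{eq:shift1}
\|((\tau_w\phi)_k*g_k)_k\|_{L^p(\ell^2)}\leq C\log(2+|w|)\|(g_k)_k\|_{L^p(\ell^2)} .
\end{equation}
If in addition $\int\phi=0$, then
\begin{equation}\label{eq:shift2}
\|((\tau_w\phi)_k*g)_k\|_{L^p(\ell^2)}\leq C\log(2+|w|)\|g\|_{L^p} .
\end{equation}
\end{lemma}

\begin{proof}
For $p=2$ both estimates hold without the logarithm. The first follows from Young's inequality. The second follows from Plancherel's theorem and the bound $|\hat\phi(\xi)|\leq C\min\{|\xi|^{1/2},|\xi|^{-1}\}$.

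For $h\neq0$ and $t=2^k|h|$, the integral
\[
\int_{|x|>2|h|}|(\tau_w\phi)_k(x-h)-(\tau_w\phi)_k(x)|\,dx
\]
is at most $C\min\{t,1\}$, and it is at most $C/t$ if $t\geq2|w|$. Its sum over $k$ is therefore at most $C\log(2+|w|)$. The vector-valued Calder\'on--Zygmund theorem completes the proof.
\end{proof}

\subsection{Oscillatory integrals}

Fix $N\geq2$. Let $\A$ be the set of multi-indices $\alpha$ in $d$ variables with $2\leq|\alpha|\leq N$. For $\sigma\in\R^d$ put $w(\sigma)=(\sigma^\alpha)_{\alpha\in\A}\in\R^{\A}$. The following is \cite[Theorem 1]{SW}.

\begin{theorem}[Stein--Wainger]\label{thm:SW}
Let $\phi\in C^1(\R^d)$ be supported in the closed unit ball, and let $\phi^z(\sigma)=e^{-iw(\sigma)\cdot z}\phi(\sigma)$ for $z\in\R^\A$. There is a $\gamma>0$ such that for all $t\geq1$,
\[
\Big\|\sup_{k\in\Z}\sup_{|z|\geq t}|(\phi^z)_k*g|\Big\|_{L^2(\R^d)}\leq Ct^{-\gamma}\|g\|_{L^2(\R^d)} .
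\]
\end{theorem}

\section{A square function with measurable direction}\label{sec:square}

In this section we study the operators
\[
Q_kf(x,y)=\Psi(2^{-rk}b(x)\cdot D)f(x,y),\qquad k\in\Z .
\]

\subsection{Assumptions}

We make the following assumptions.
\begin{enumerate}
\item[(H1)] $r\in\N$, $L\geq1$, and $\Psi\in C^\infty(\R)$ is supported in $\{1/L\leq|t|\leq L\}$.
\item[(H2)] $b:\R^d\to V$ is measurable, where $V\subseteq\R^m$ is a linear subspace of dimension at most two.
\end{enumerate}

\subsection{Main result on square functions}

The following result contains Theorem \ref{thm:sqintro}.

\begin{theorem}\label{thm:square}
Assume \textup{(H1)} and \textup{(H2)}. Let $p\in(1,\infty)$, and let $\varphi\in C_c^\infty(\R^d)$ have integral one. There is a constant $C$, independent of $b$ and $V$, such that for all $f\in L^p(\R^d\times\R^m)$,
\[
\|(Q_kE_kf)_k\|_{L^p(\ell^2)}+\|(Q_k(\varphi_k*f))_k\|_{L^p(\ell^2)}\leq C\|f\|_{L^p} .
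\]
\end{theorem}

After a rotation, $Q_k$ acts only in the first two coordinates of $y$ (for $m=1$ we add a dummy variable). By Fubini's theorem we may therefore assume $V=\R^m=\R^2$, and we do so for the rest of the section.

The proof needs two lemmas. The first provides a short list of directions which approximates the normal of every thin strip of substantial mass.

\begin{lemma}\label{lem:net}
Let $i\in\Z$ and $\delta\in(0,1/4]$. Let $\nu\in L^1(\R^2)$ be nonnegative and supported in $\{|\eta|\geq2^{i-1}\}$. There is a set $\E$ of at most $4/\delta$ unit vectors with the following property. If $u$ is a unit vector, $t>0$ and
\[
\int_{|u\cdot\eta|\leq t}\nu(\eta)\,d\eta>\delta\int_{\R^2}\nu(\eta)\,d\eta ,
\]
then $|e-u|\leq2^{2-i}t$ for some $e\in\E$.
\end{lemma}

\begin{proof}
Divide the plane by $\lceil1/\delta\rceil$ lines through the origin into double sectors, each of mass at most $\delta\int\nu$. Let $\E$ consist of the unit normals of these lines.

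The double sector $\{|u\cdot\eta|\leq2^{1-i}t|\eta|\}$ has mass larger than $\delta\int\nu$, so it contains one of the lines. Let $\eta_0$ be a unit vector on that line, and let $e$ be a unit normal of it with $e\cdot u\geq0$. Then $|e-u|\leq\sqrt2\,|u\cdot\eta_0|\leq2^{2-i}t$.
\end{proof}

The second lemma says that \eqref{eq:LP} survives a slight tilt of the direction, even if the tilt differs from one function to the next. We write $\Theta_j^e=\Theta(2^{-j}e\cdot D)$.

\begin{lemma}\label{lem:tilt}
Let $\Theta\in C_c^\infty(\R\setminus\{0\})$. There is an $\varepsilon>0$, depending only on $\Theta$, such that the following holds. Let $u$ and $e_i$, $i\in\Z$, be unit vectors, and let $J_i\subseteq\Z$ be such that
\[
|e_i-u|\leq\varepsilon2^{j-i},\qquad j\in J_i .
\]
Let $p\in(1,\infty)$, and let $g_i\in L^p(\R^2;\ell^2)$ have Fourier support in $\{|\eta|\leq2^{i+1}\}$. Then
\[
\Big\|\Big(\sum_i\sum_{j\in J_i}|\Theta_j^{e_i}g_i|^2\Big)^{1/2}\Big\|_{L^p(\R^2)}\leq C\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_{L^p(\R^2)},
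\]
where $C$ depends only on $\Theta$ and $p$.
\end{lemma}

\begin{proof}
Choose $c\in(0,1)$ such that $\Theta$ is supported in $\{c\leq|t|\leq1/c\}$, and put $\varepsilon=c/4$. Let $\tilde\Theta\in C_c^\infty(\R\setminus\{0\})$ be equal to one on $\{c/2\leq|t|\leq2/c\}$. For $j\in J_i$ and $|\eta|\leq2^{i+1}$ we have $|(e_i-u)\cdot\eta|\leq c2^{j-1}$. Hence
\[
\Theta_j^{e_i}g_i=\Theta_j^{e_i}h_{i,j},\qquad\text{where } h_{i,j}=\tilde\Theta_j^ug_i .
\]

The function $h_{i,j}$ is reproduced by convolution with a Schwartz kernel at scale $2^{-i}$, so
\[
|h_{i,j}(y-z)|\leq C(1+2^i|z|)^3M_y|h_{i,j}|(y).
\]
We use this with $z=2^{-j}t(e_i-u)$, for which $2^i|z|\leq|t|$. Writing $\Theta(\xi)=\int\rho(t)e^{-it\xi}\,dt$ with $\rho\in\Sch(\R)$, we obtain
\begin{align*}
|\Theta_j^{e_i}h_{i,j}(y)|&\leq\int|\rho(t)|\,|h_{i,j}(y-2^{-j}te_i)|\,dt\\
&\leq C\int|\rho(t)|(1+|t|)^3M_y|h_{i,j}|(y-2^{-j}tu)\,dt\leq CM_uM_y|h_{i,j}|(y).
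\end{align*}
Now apply the Fefferman--Stein inequality twice, and then \eqref{eq:LP} in the direction $u$.
\end{proof}

Let $(\Delta_i)_{i\in\Z}$ be a smooth Littlewood--Paley decomposition in $y$, where the symbol of $\Delta_i$ is supported in $\{2^{i-1}\leq|\eta|\leq2^{i+1}\}$. Define the sublinear operator
\[
Gf=\Big(\sum_{i,k\in\Z}|Q_kE_k\Delta_if|^2\Big)^{1/2}.
\]
Theorem \ref{thm:square} will follow from the next estimate.

\begin{proposition}\label{prop:dist}
Let $p\in(1,\infty)$. For all $f\in L^2\cap L^p(\R^d\times\R^2)$, $\delta\in(0,1/4]$ and $\lambda>0$,
\begin{equation}\label{eq:dist}
|\{Gf>\lambda\}|\leq C\Big(\log\frac1\delta\Big)^{p/2}\frac{\|f\|_{L^p}^p}{\lambda^p}+C\delta\,\frac{\|f\|_{L^2}^2}{\lambda^2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\Theta\in C_c^\infty(\R\setminus\{0\})$ which equals one on $\{1/(2L)\leq|t|\leq3L\}$, and let $\varepsilon$ be as in Lemma \ref{lem:tilt}. Choose $k_0\in\N$ and $A\geq2$ such that
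\begin{equation}\label{eq:param}
2^{3-k_0}L\leq\min\{\varepsilon,1/(4L)\},\qquad e^{-A^2/32}=\delta^4 .
\end{equation}
The integer $k_0$ is taken independent of $\delta$. In Steps 1--4 we fix $i\in\Z$ and write $F=\Delta_if$. The objects constructed in Steps 1 and 2 do not depend on $b$.

\medskip

{\em Step 1: Stopping cubes.}
For a dyadic cube $I$ define
\[
\nu_I(\eta)=\sup_{J\supseteq I}\Big(\frac1{|J|}\int_J|\hat F(x,\eta)|\,dx\Big)^2,\qquad\mu(I)=\int_{\R^2}\nu_I(\eta)\,d\eta ,
\]
where $J$ runs over dyadic cubes. Put $\mu^*(x)=\sup_k\mu(I_k(x))$. If $I'$ is the parent of $I$, then
\begin{equation}\label{eq:nu}
\nu_{I'}\leq\nu_I\leq4^d\nu_{I'} .
\end{equation}
Moreover,
\begin{equation}\label{eq:nudom}
|\widehat{E_kF}(x,\eta)|^2\leq\nu_{I_k(x)}(\eta).
\end{equation}
Doob's inequality for each fixed $\eta$ and Plancherel's theorem give
\begin{equation}\label{eq:Doob}
\int_{\R^d}\mu^*(x)\,dx\leq4\|F\|_{L^2}^2 .
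\end{equation}
In particular $\mu(I)\leq4\|F\|_{L^2}^2/|I|$, which tends to zero as $|I|\to\infty$.

For $n\in\Z$ let $\I_n$ be the family of maximal dyadic cubes $I$ with $\mu(I)\geq(1+\delta)^n$. These cubes are disjoint and contained in $\{\mu^*\geq(1+\delta)^n\}$. Summing a geometric series, we find
\begin{equation}\label{eq:packing}
\sum_{n\in\Z}\sum_{I\in\I_n}(1+\delta)^n|I|\leq\frac{1+\delta}{\delta}\int_{\R^d}\mu^*(x)\,dx\leq\frac{C}{\delta}\|F\|_{L^2}^2 .
\end{equation}
Let $\E(I)$ be the set which Lemma \ref{lem:net} assigns to $\nu_I$.

\medskip

{\em Step 2: The error term.}
Let $I\in\I_n$ have side length $2^{-k_I}$. On $I$ define the stopping time
\[
\tau(x)=\inf\{l\geq k_I:\ \mu(I_l(x))>(1+\delta)^n/\delta\}.
\]
By \eqref{eq:nu}, \eqref{eq:nudom} and the maximality of $I$,
\begin{equation}\label{eq:stopped}
\|E_{l\wedge\tau(x)}F(x,\cdot)\|_{L^2(\R^2)}^2\leq4^d(1+\delta)^n/\delta,\qquad x\in I,\ l\geq k_I .
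\end{equation}

Let $e\in\E(I)$ and $j\in\Z$. For almost every $y$, the functions $g_l=\Theta_j^eE_{l\wedge\tau}F(\cdot,y)$, $l\geq k_I$, form a dyadic martingale on $I$. With the notation of Lemma \ref{lem:CWW} put
\[
B_{n,I,e,j}=\one_I\,g^*\,\one_{\{g^*>4ASg\}},
\]
regarded as a function of $(x,y)$. Since $\int_I|g_l|^2\,dx$ increases with $l$, Lemma \ref{lem:CWW}, monotone convergence, Plancherel's theorem and \eqref{eq:stopped} give
\[
\sum_{j\in\Z}\|B_{n,I,e,j}\|_{L^2}^2\leq C\delta^4\sup_{l\geq k_I}\int_I\|E_{l\wedge\tau}F(x,\cdot)\|_{L^2(\R^2)}^2\,dx\leq C\delta^3(1+\delta)^n|I| .
\]

Define
\[
R_i(x)=\delta\mu^*(x)+\sum_{n\in\Z}\sum_{I\in\I_n}\sum_{e\in\E(I)}\sum_{j\in\Z}\|B_{n,I,e,j}(x,\cdot)\|_{L^2(\R^2)}^2 .
\]
From \eqref{eq:Doob}, \eqref{eq:packing} and $\#\E(I)\leq4/\delta$ we conclude that
\begin{equation}\label{eq:R}
\int_{\R^d}R_i(x)\,dx\leq C\delta\|\Delta_if\|_{L^2}^2 .
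\end{equation}

\medskip

{\em Step 3: The strips which are discarded.}
Fix $x$ with $\mu^*(x)<\infty$. If $b(x)=0$ or $\mu^*(x)=0$, then $Q_kE_kF(x,\cdot)=0$ for all $k$, so we exclude these cases. Put
\[
u=b(x)/|b(x)|,\qquad t_k=2^{rk}/|b(x)| .
\]
At the point $x$ the symbol of $Q_k$ is $\Psi(u\cdot\eta/t_k)$, which is supported in $\{t_k/L\leq|u\cdot\eta|\leq Lt_k\}$.

The numbers
\[
\omega_k=\int_{|u\cdot\eta|\leq Lt_k}\nu_{I_k(x)}(\eta)\,d\eta
\]
increase with $k$. They tend to zero as $k\to-\infty$ and to $\mu^*(x)$ as $k\to\infty$. Let $\kappa$ be the least integer with $\omega_\kappa>2\delta\mu^*(x)$. The symbols of the $Q_k$ have bounded overlap, so \eqref{eq:nu} and \eqref{eq:nudom} yield
\begin{equation}\label{eq:early}
\sum_{k<\kappa}\|Q_kE_kF(x,\cdot)\|_{L^2(\R^2)}^2\leq C\omega_{\kappa-1}\leq C\delta\mu^*(x)\leq CR_i(x).
\end{equation}
For the next $k_0$ indices we only use \eqref{eq:Mu}:
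\begin{equation}\label{eq:middle}
|Q_kE_kF(x,\cdot)|\leq CM_u[WF(x,\cdot)],\qquad\kappa\leq k<\kappa+k_0 .
\end{equation}

\medskip

{\em Step 4: Replacing the direction.}
Choose $n$ with $(1+\delta)^n\leq\mu(I_\kappa(x))<(1+\delta)^{n+1}$, and let $I$ be the cube in $\I_n$ which contains $I_\kappa(x)$. Then $\nu_I\leq\nu_{I_\kappa(x)}$ and
\[
\mu(I_\kappa(x))-\mu(I)\leq\delta(1+\delta)^n\leq\delta\mu^*(x).
\]
It follows that
\[
\int_{|u\cdot\eta|\leq Lt_\kappa}\nu_I(\eta)\,d\eta\geq\omega_\kappa-\delta\mu^*(x)>\delta\mu^*(x)\geq\delta\mu(I).
\]
By Lemma \ref{lem:net} there is an $e_i\in\E(I)$ with $|e_i-u|\leq2^{2-i}Lt_\kappa$. We also have
\[
\mu^*(x)<\frac{\mu(I_\kappa(x))}{2\delta}\leq\frac{(1+\delta)^n}{\delta},
\]
so the stopping time attached to $n$ and $I$ in Step 2 satisfies $\tau(x)=\infty$.

For $k\geq\kappa+k_0$ let $j=j(k)$ be the integer with $2^j\leq t_k<2^{j+1}$. The map $k\mapsto j(k)$ is injective, and we denote its range by $J_i$. Since $t_\kappa\leq2^{-k_0}t_k$, \eqref{eq:param} gives
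\begin{equation}\label{eq:close}
|e_i-u|\leq\min\{\varepsilon,1/(4L)\}\,2^{j-i},\qquad j\in J_i .
\end{equation}
Suppose that $|\eta|\leq2^{i+1}$ and that $\eta$ is in the support of the symbol of $Q_k$. Then $|(e_i-u)\cdot\eta|\leq2^j/(2L)$, and hence $2^j/(2L)\leq|e_i\cdot\eta|\leq3L2^j$. By the choice of $\Theta$,
\[
Q_kE_kF(x,\cdot)=Q_k\Theta_j^{e_i}E_kF(x,\cdot).
\]

Let $g$ be the martingale of Step 2 with parameters $n,I,e_i,j$. As $\tau(x)=\infty$ and $k\geq k_I$, we have $\Theta_j^{e_i}E_kF(x,\cdot)=g_k(x,\cdot)$. For the same reason $Sg(x,\cdot)=|\Theta_j^{e_i}\mathbf F_i|$, where $\mathbf F_i$ is the $\ell^2$-valued function
\[
\mathbf F_i(y)=\big(E_{k_I}F(x,y),\,(d_lF(x,y))_{l\geq k_I}\big).
\]
It has Fourier support in $\{|\eta|\leq2^{i+1}\}$ and satisfies $|\mathbf F_i|\leq WF(x,\cdot)$. Now \eqref{eq:Mu} and the definition of $B_{n,I,e_i,j}$ yield
\begin{equation}\label{eq:late}
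|Q_kE_kF(x,\cdot)|\leq CA\,M_u|\Theta_{j(k)}^{e_i}\mathbf F_i|+CM_u[B_{n,I,e_i,j(k)}(x,\cdot)],\qquad k\geq\kappa+k_0 .
\end{equation}

\medskip

{\em Step 5: Summation over the annuli.}
We keep $x$ fixed and sum over $i$ and $k$. The vector $u$ is the same for all $i$. We get $Gf(x,\cdot)\leq G_1+G_2$, where $G_1$ is the square sum of the right-hand sides of \eqref{eq:middle} and of the first terms on the right of \eqref{eq:late}. The function $G_2$ is the square sum of the terms $Q_kE_kF(x,\cdot)$ with $k<\kappa$ and of the second terms on the right of \eqref{eq:late}.

By the Fefferman--Stein inequality, \eqref{eq:close} and Lemma \ref{lem:tilt}, for almost every $x$,
\[
\|G_1\|_{L^p(\R^2)}\leq CA\,\|(W\Delta_if(x,\cdot))_i\|_{L^p(\R^2;\ell^2)} .
\]
By \eqref{eq:early}, the injectivity of $k\mapsto j(k)$ and the $L^2$-boundedness of $M_u$,
\[
\|G_2\|_{L^2(\R^2)}^2\leq C\sum_iR_i(x).
\]
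Chebyshev's inequality thus gives
\[
|\{y:\ Gf(x,y)>\lambda\}|\leq\frac{CA^p}{\lambda^p}\|(W\Delta_if(x,\cdot))_i\|_{L^p(\R^2;\ell^2)}^p+\frac{C}{\lambda^2}\sum_iR_i(x).
\]
None of the choices made in Steps 3 and 4 appear in this inequality, and both sides are measurable in $x$. Integrate in $x$, and use \eqref{eq:W}, \eqref{eq:R} and the Littlewood--Paley inequality for $(\Delta_i)$. Since $A^2=128\log(1/\delta)$, this proves \eqref{eq:dist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Let $\Omega\subseteq\R^d\times\R^2$ have finite measure. For $\lambda\geq1$ we apply Proposition \ref{prop:dist} to $\one_\Omega$ with exponent $p+1$ and $\delta=\lambda^{-p}/4$. For $\lambda<1$ we apply it with exponent $p_0=(p+1)/2$ and $\delta=\lambda^2/4$. This gives
\[
|\{G\one_\Omega>\lambda\}|\leq C|\Omega|\,(1+|\log\lambda|)^{p_0}\min\{\lambda^{-p_0},\lambda^{-p-1}\},\qquad\lambda>0 .
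\]
Since $p_0<p<p+1$, integration against $\lambda^{p-1}\,d\lambda$ yields $\|G\one_\Omega\|_{L^p}\leq C|\Omega|^{1/p}$.

Thus $G$ is of restricted type $(p,p)$ for every $p\in(1,\infty)$. By the Marcinkiewicz interpolation theorem (see \cite[Theorem 1.4.19]{Gra}), $G$ is bounded on $L^p$ for every $p\in(1,\infty)$. Here one first restricts $i$ and $k$ to finite sets, which allows the passage from simple functions to $L^p$, and then uses monotone convergence.

For fixed $x$ the operators $\Delta_i$ commute with $Q_k$. The $\ell^2$-valued Littlewood--Paley theorem in $y$ therefore gives
\[
\|(Q_kE_kf)_k\|_{L^p(\ell^2)}\leq C\|Gf\|_{L^p}\leq C\|f\|_{L^p} .
\]
Finally, by \eqref{eq:Mu}, the Fefferman--Stein inequality for fixed $x$ and \eqref{eq:JSW},
\[
\|(Q_k(\varphi_k*f-E_kf))_k\|_{L^p(\ell^2)}\leq C\|(\varphi_k*f-E_kf)_k\|_{L^p(\ell^2)}\leq C\|f\|_{L^p}. \qedhere
\]
\end{proof}

\section{Singular Radon transforms}\label{sec:radon}

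We now apply Theorem \ref{thm:square} to the operators
\[
T_af(x,y)=\pv\int_{\R^d}f(x-s,y-P_a(s))K(s)\,ds,\qquad P_a(s)=\sum_{\alpha\in\A}a_\alpha s^\alpha ,
\]
where $a=(a_\alpha)_{\alpha\in\A}$ is a family of vectors in $\R^m$. For $f\in\Sch(\R^d\times\R^m)$ the principal value exists everywhere and is continuous in $(a,x,y)$.

\subsection{Assumptions on the kernel and the coefficients}

\begin{enumerate}
\item[\textbf{(K)}] $K\in C^\infty(\R^d\setminus\{0\})$ is positively homogeneous of degree $-d$ and has mean zero on the unit sphere.
\item[\textbf{(V)}] $\mathbf V=\prod_{\alpha\in\A}V_\alpha$, where each $V_\alpha\subseteq\R^m$ is a linear subspace of dimension at most two.
\end{enumerate}
For $m\leq2$ one can take $V_\alpha=\R^m$, so that (V) is no restriction.

Put
\[
z_k(\eta)=(2^{-k|\alpha|}a_\alpha\cdot\eta)_{\alpha\in\A}\in\R^\A .
\]
Translation in $y$ by $P_a(2^{-k}\sigma)$ is the multiplier $e^{-iw(\sigma)\cdot z_k(D)}$. More generally, if $\chi(z)=\int_{\R^\A}\rho(t)e^{-it\cdot z}\,dt$ with $\rho\in L^1(\R^\A)$, and $w\in\R^\A$, then
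\begin{equation}\label{eq:kernel}
e^{-iw\cdot z_k(D)}\chi(z_k(D))g(y)=\int_{\R^\A}\rho(t-w)\,g\Big(y-\sum_{\beta\in\A}t_\beta2^{-k|\beta|}a_\beta\Big)\,dt .
\end{equation}
This operator has norm at most $\|\rho\|_{L^1}$ on $L^p(\R^m)$.

The following lemma lets us consider one coefficient at a time.

\begin{lemma}\label{lem:onecoef}
Let $\chi\in C_c^\infty(\R^\A\setminus\{0\})$ and $p\in(1,\infty)$. There are $\Psi\in C_c^\infty(\R\setminus\{0\})$ and $C$ such that for all $a$, all $w\in\R^\A$ and all finite sequences $(g_k)$ in $L^p(\R^m)$,
\begin{multline*}
\Big\|\sum_ke^{-iw\cdot z_k(D)}\chi(z_k(D))g_k\Big\|_{L^p}\\
\leq C(\log(2+|w|))^{\#\A}\sum_{\alpha\in\A}\|(\Psi(2^{-k|\alpha|}a_\alpha\cdot D)g_k)_k\|_{L^p(\ell^2)} .
\end{multline*}
\end{lemma}

\begin{proof}
By a partition of unity, $\chi=\sum_\alpha\chi_\alpha$ with $\chi_\alpha\in C_c^\infty(\{z_\alpha\neq0\})$. Choose $\Psi$ such that $\chi_\alpha(z)=\Psi(z_\alpha)\chi_\alpha(z)\Psi(z_\alpha)$ for all $\alpha$. We apply \eqref{eq:LPdual} to the first factor $\Psi(z_\alpha)$. It remains to bound the map
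\[
(h_k)_k\mapsto(e^{-iw\cdot z_k(D)}\chi_\alpha(z_k(D))h_k)_k
\]
on $L^p(\ell^2)$.

In \eqref{eq:kernel} for $\chi_\alpha$ we have $|\rho(t)|\leq C\prod_\beta(1+t_\beta^2)^{-1}$. So the $k$-th operator is dominated by a constant times the composition over $\beta\in\A$ of the positive operators
\[
h\mapsto\int_\R\frac{h(\,\cdot-t2^{-k|\beta|}a_\beta)}{1+(t-w_\beta)^2}\,dt .
\]
If $a_\beta=0$, this is a multiple of the identity. Otherwise we apply \eqref{eq:shift1} in dimension one on the lines parallel to $a_\beta$. In both cases each $\beta$ contributes a factor of at most $C\log(2+|w|)$.
\end{proof}

\subsection{Main result on singular Radon transforms}

Below, $A_q$ denotes the Muckenhoupt class on $\R^d$.

\begin{theorem}\label{thm:main}
Assume \textup{(K)} and \textup{(V)}. Let $p,q\in(1,\infty)$ and $v\in A_q$. There is a constant $C$, independent of $\mathbf V$, such that for all $f\in\Sch(\R^d\times\R^m)$,
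\begin{equation}\label{eq:main}
\Big\|\sup_{a\in\mathbf V}\|T_af(x,\cdot)\|_{L^p(\R^m)}\Big\|_{L^q(\R^d,v)}\leq C\|f\|_{L^q(\R^d,v;L^p(\R^m))} .
\end{equation}
\end{theorem}

The supremum in \eqref{eq:main} is lower semicontinuous in $x$, and hence measurable. As in \cite{GHLR,Lie}, we split the operator according to the size of the phase, and interpolate between exponential decay in $L^2$ and polynomial growth in $L^p$. Theorem \ref{thm:square} enters in Steps 2 and 3.

\begin{proof}
{\em Step 1: Decomposition.}
A radial partition of unity gives $K=\sum_{k\in\Z}K_k$, where $K_k(s)=2^{kd}K_0(2^ks)$ and $K_0$ is smooth, has integral zero and is supported in $\{1/4\leq|s|\leq1\}$. Let $T_a^n$ be the operator with kernel $\sum_{|k|\leq n}K_k$ in place of $K$. Then $T_a^nf\to T_af$ pointwise as $n\to\infty$, and $T_a^nf(x,\cdot)\in L^p(\R^m)$ depends continuously on $a$. By Fatou's lemma and monotone convergence it suffices to prove \eqref{eq:main} for $T_a^n$, with the supremum taken over a finite set $\mathbf V_0\subseteq\mathbf V$ and with $C$ independent of $n$ and $\mathbf V_0$. From now on $k$ is restricted to $|k|\leq n$.

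Let $\Phi\in C_c^\infty(\R^\A)$ be equal to one for $|z|\leq1$ and to zero for $|z|\geq2$, and put $\chi(z)=\Phi(z)-\Phi(2z)$. For all $w,z\in\R^\A$,
\[
e^{-iw\cdot z}=\Phi(z)+\sum_{l\in\Z}(e^{-iw\cdot z}-\one_{\{l\leq0\}})\chi(2^{-l}z).
\]
Accordingly $T_a^nf=Uf+\sum_{l\in\Z}U_lf$, with convergence in $L^2(\R^m)$ for each $x$, where
\begin{align*}
Uf&=\sum_k\Phi(z_k(D))(K_k*f),\\
U_lf(x,\cdot)&=\sum_k\int_{\R^d}K_0(\sigma)\big(e^{-iw(\sigma)\cdot z_k(D)}-\one_{\{l\leq0\}}\big)\chi(2^{-l}z_k(D))f(x-2^{-k}\sigma,\cdot)\,d\sigma .
\end{align*}

Fix $\varphi\in C_c^\infty(\R^d)$ with integral one. Put $\psi^{(0)}=\varphi$ and $\psi^{(j)}=\varphi_j-\varphi_{j-1}$ for $j\geq1$. Then $U_lf=\sum_{j\geq0}U_{l,j}f$, where $U_{l,j}$ is obtained from $U_l$ by replacing $f$ with $\psi^{(j)}_k*f$ in the $k$-th term.

In Steps 2--4 we evaluate these operators at $a=a(x)$, where $a:\R^d\to\mathbf V_0$ is an arbitrary measurable function. They remain linear in $f$, and norms are taken over $\R^d\times\R^m$.

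\medskip

{\em Step 2: The part without oscillation.}
We show that
\begin{equation}\label{eq:U}
\|Uf\|_{L^p}\leq C\|f\|_{L^p} .
\end{equation}
Let $h_k=\sum_{-n\leq k'<k}K_{k'}*f$ and $h=h_{n+1}$. By the Calder\'on--Zygmund theorem, $\|h\|_{L^p}\leq C\|f\|_{L^p}$.

The function $\chi_0(z)=\Phi(z)-\Phi((2^{|\alpha|}z_\alpha)_\alpha)$ belongs to $C_c^\infty(\R^\A\setminus\{0\})$, and $\chi_0(z_k)=\Phi(z_k)-\Phi(z_{k-1})$. Summation by parts gives
\[
Uf=\Phi(z_n(D))h-\sum_k\chi_0(z_k(D))h_k .
\]
The first term is bounded by \eqref{eq:kernel}. To the second we apply Lemma \ref{lem:onecoef} for each $x$, with $w=0$, and write $h_k=\varphi_k*h+(h_k-\varphi_k*h)$. For the first part we use Theorem \ref{thm:square} with $b=a_\alpha(\cdot)$ and $r=|\alpha|$. For the second part we use \eqref{eq:Mu} and the Fefferman--Stein inequality. This yields
\[
\|Uf\|_{L^p}\leq C\|h\|_{L^p}+C\|(h_k-\varphi_k*h)_k\|_{L^p(\ell^2)} .
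\]

Now
\[
h_k-\varphi_k*h=\sum_{i=1}^{n+k}(K_0-\varphi_i*K_0)_{k-i}*f-\sum_{i=0}^{n-k}(\varphi*K_i)_k*f .
\]
For $i\geq0$ the functions $K_0-\varphi_i*K_0$ and $\varphi*K_i$ have integral zero, are supported in a fixed ball and have $C^1$-norm at most $C2^{-i}$. Applying \eqref{eq:shift2} with $w=0$ for each $i$ and summing over $i$, we obtain \eqref{eq:U}.

\medskip

{\em Step 3: Polynomial growth in $L^p$.}
We show that for every $p\in(1,\infty)$,
\begin{equation}\label{eq:growth}
\|U_{l,j}f\|_{L^p}\leq C(1+|l|)^{\#\A}(1+j)\|f\|_{L^p} .
\end{equation}
Fix $\sigma$ with $|\sigma|\leq1$, and let $g_k(x,y)=(\psi_k^{(j)}*f)(x-2^{-k}\sigma,y)$. For each $x$ we apply Lemma \ref{lem:onecoef} with coefficients $2^{-l}a(x)$ and with $w=2^lw(\sigma)$. For $l\leq0$ we also apply it with $w=0$. By Minkowski's inequality in $\sigma$ it then suffices to prove that
\begin{equation}\label{eq:gk}
\|(\Psi(2^{-l-k|\alpha|}a_\alpha(x)\cdot D)g_k)_k\|_{L^p(\ell^2)}\leq C(1+j)\|f\|_{L^p},
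\end{equation}
uniformly in $\sigma$, $l$ and $\alpha$.

If $j\geq1$, then $g_k=(\tau_{2^{j-1}\sigma}\psi^{(1)})_{k+j-1}*f$. We remove the multipliers by \eqref{eq:Mu} and the Fefferman--Stein inequality, and \eqref{eq:gk} follows from \eqref{eq:shift2}.

If $j=0$, then $g_k=\varphi_k*f+(\tau_\sigma\varphi-\varphi)_k*f$. Since $\tau_\sigma\varphi-\varphi$ has integral zero, the second term is treated as before. The first term is covered by Theorem \ref{thm:square} with $b=2^{-l}a_\alpha(\cdot)$ and $r=|\alpha|$.

\medskip

{\em Step 4: Exponential decay.}
Fix $\eta$ and put $g=\hat f(\cdot,\eta)$. For $z\in\R^\A$ let
\[
\Lambda^z(\sigma)=(e^{-iw(\sigma)\cdot z}-\one_{\{l\leq0\}})K_0(\sigma).
\]
Since $|z_{k+1}(\eta)|\leq|z_k(\eta)|/4$, for each $x$ at most two values of $k$ satisfy $\chi(2^{-l}z_k(\eta))\neq0$. Therefore
\begin{equation}\label{eq:sup}
|\widehat{U_{l,j}f}(x,\eta)|\leq C\sup_{k}\ \sup_{2^{l-1}\leq|z|\leq2^{l+1}}|(\Lambda^z*\psi^{(j)})_k*g(x)| .
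\end{equation}

For these $z$ we have $\|\Lambda^z\|_{C^1}\leq C2^l$, both for $l\leq0$ and for $l>0$. For $j\geq1$ the function $\psi^{(j)}$ has integral zero, bounded $L^1$-norm and support in a ball of radius $C2^{-j}$. Hence, for all $j\geq0$, the function $\Lambda^z*\psi^{(j)}$ is supported in a fixed ball and bounded by $C2^{l-j}$. So the right-hand side of \eqref{eq:sup} is at most $C2^{l-j}M_xg(x)$. For $l>0$ it is also at most
\[
CM_x\Big[\sup_k\sup_{|z|\geq2^{l-1}}|(\Lambda^z)_k*g|\Big](x),
\]
and by Theorem \ref{thm:SW} this function has $L^2$-norm at most $C2^{-\gamma l}\|g\|_{L^2}$.

By Plancherel's theorem, the norm of $U_{l,j}$ on $L^2$ is thus at most $C2^{l-j}$ for $l\leq0$, and at most $C\min\{2^{l-j},2^{-\gamma l}\}$ for $l>0$. In both cases it is at most $C2^{-c(|l|+j)}$. We interpolate this with \eqref{eq:growth}, taken at an exponent further from $2$ than $p$, and sum over $j$. This gives
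\begin{equation}\label{eq:Ul}
\|U_lf\|_{L^p}\leq C2^{-c|l|}\|f\|_{L^p},
\end{equation}
where $c>0$ now depends on $p$.

\medskip

{\em Step 5: Mixed norms and weights.}
Let $X=L^p(\R^m)$ and $Y=\ell^\infty(\mathbf V_0;X)$. Let $\mathbf Uf$ and $\mathbf U_lf$ be the $Y$-valued functions whose components are $Uf$ and $U_lf$ for the constant coefficients $a\in\mathbf V_0$. In \eqref{eq:U} and \eqref{eq:Ul} we may choose $a(x)$ to be the index of a largest component. So $\mathbf U$ and $\mathbf U_l$ map $L^p(\R^d;X)$ into $L^p(\R^d;Y)$ with norms at most $C$ and $C2^{-c|l|}$. This already proves \eqref{eq:main} for $q=p$ and $v=1$.

The operator $\mathbf U_l$ is convolution with the $\mathscr L(X,Y)$-valued kernel
\[
\mathbf K_l(s)=\Big(\sum_kK_k(s)\big(e^{-iw(2^ks)\cdot z_k(D)}-\one_{\{l\leq0\}}\big)\chi(2^{-l}z_k(D))\Big)_{a\in\mathbf V_0}.
\]
We apply \eqref{eq:kernel} with coefficients $2^{-l}a$ to the functions $\chi(z)$ and $z_\alpha\chi(z)$. This gives
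\[
\|\mathbf K_l(s)\|\leq C|s|^{-d},\qquad\|\nabla\mathbf K_l(s)\|\leq C2^{|l|}|s|^{-d-1}.
\]
Hence for every $\theta\in(0,1]$,
\[
\|\mathbf K_l(s-s')-\mathbf K_l(s)\|\leq C2^{\theta|l|}|s'|^\theta|s|^{-d-\theta},\qquad|s|>2|s'| .
\]
The kernel of $\mathbf U$ satisfies the same bounds with $l=0$.

We use the Calder\'on--Zygmund theorem for operator-valued kernels \cite{RRT}. It states that an operator which is bounded from $L^p(\R^d;X)$ to $L^p(\R^d;Y)$, and whose kernel satisfies such size and H\"older estimates, is bounded from $L^q(\R^d,v;X)$ to $L^q(\R^d,v;Y)$ for all $q\in(1,\infty)$ and $v\in A_q$. The bound is linear in the sum of the $L^p$-bound and the kernel constants, and does not depend on $X$ and $Y$. Thus $\mathbf U$ is bounded between these weighted spaces, and
\begin{equation}\label{eq:weighted}
\|\mathbf U_lf\|_{L^q(\R^d,v;Y)}\leq C_{\theta,q,v}2^{\theta|l|}\|f\|_{L^q(\R^d,v;X)},\qquad\theta\in(0,1].
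\end{equation}

First let $v=1$. Interpolate the decaying $L^p$-bound with \eqref{eq:weighted} at a suitable exponent, and take $\theta$ small. For every $q\in(1,\infty)$ this gives a bound $C2^{-c|l|}$ on the unweighted space $L^q(\R^d;X)$.

Now let $v\in A_q$. By the reverse H\"older inequality, $v^{1+\epsilon}\in A_q$ for some $\epsilon>0$. Interpolate with change of measure between the unweighted bound and \eqref{eq:weighted} for $v^{1+\epsilon}$, again with $\theta$ small. This gives a bound $C2^{-c|l|}$ on $L^q(\R^d,v;X)$. Summation over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $d=1$, $m=2$, $K(s)=1/s$ and $V_\alpha=\R^2$. For each $x$ we have $Hf(x,\cdot)=T_af(x,\cdot)$ with $a=(a_2(x),\ldots,a_N(x))$. The result follows from Theorem \ref{thm:main} with $q=p$ and $v=1$.
\end{proof}

\begin{remark}\label{rem:scope}\
\begin{enumerate}
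\item For $d=m=1$, $q=p$ and $v=1$, Theorem \ref{thm:main} is the polynomial case of the theorem on Hilbert transforms in \cite{Lie}. The planar results in \cite{GHLR,Lie} also cover non-integer powers and maximal averages, which we do not consider.
\item Condition (V) is used only through Theorem \ref{thm:square}. The proof of that theorem relies on the fact that in the plane a single frequency in a thin strip nearly determines the normal of the strip (Lemma \ref{lem:net}). This is false for slabs in $\R^3$. We do not know whether (V) can be omitted for $m\geq3$.
\item Theorem \ref{thm:square} allows $r=1$. Linear terms are excluded from Theorem \ref{thm:main} because Theorem \ref{thm:SW} fails for them.
\end{enumerate}
\end{remark}

\section{An example: modulated operators in codimension one}\label{sec:example}

One of the two variables in $y\in\R^2$ can be exchanged for an oscillatory factor. Assume (K), let $a_\alpha,b_\alpha:\R^d\to\R$ be measurable, and put
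\[
P(x,s)=\sum_{\alpha\in\A}a_\alpha(x)s^\alpha,\qquad Q(x,s)=\sum_{\alpha\in\A}b_\alpha(x)s^\alpha .
\]
For $f\in\Sch(\R^d\times\R)$ define
\[
\mathcal Cf(x,y)=\pv\int_{\R^d}f(x-s,y-P(x,s))e^{iQ(x,s)}K(s)\,ds .
\]
For a fixed monomial curve in the plane and a monomial phase, such operators were studied by Guo, Pierce, Roos and Yung \cite{GPRY}. In the next result the curve and the phase both vary with $x$, independently of each other.

\begin{corollary}
Let $p,q\in(1,\infty)$ and $v\in A_q$. There is a constant $C$, independent of the functions $a_\alpha$ and $b_\alpha$, such that for all $f\in\Sch(\R^d\times\R)$,
\[
\|\mathcal Cf\|_{L^q(\R^d,v;L^p(\R))}\leq C\|f\|_{L^q(\R^d,v;L^p(\R))} .
\]
\end{corollary}

\begin{proof}
Let $\mathcal C^n$ be the operator with kernel $\sum_{|k|\leq n}K_k$ in place of $K$. Choose $\zeta\in C_c^\infty(\R)$ with $\|\zeta\|_{L^p}=1$, and for $R>0$ put
\[
f_R(x,y,t)=R^{-1/p}e^{it}\zeta(t/R)f(x,y).
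\]
Then $\|f_R(x,\cdot,\cdot)\|_{L^p(\R^2)}=\|f(x,\cdot)\|_{L^p(\R)}$.

Let $T^n$ be the truncated operator from the proof of Theorem \ref{thm:main}, with $m=2$ and coefficients $(a_\alpha(x),-b_\alpha(x))$. That proof bounds $T^n$ on $L^q(\R^d,v;L^p(\R^2))$ uniformly in $n$. By dominated convergence,
\[
\lim_{R\to\infty}R^{1/p}e^{-iRt}T^nf_R(x,y,Rt)=\zeta(t)\,\mathcal C^nf(x,y)
\]
at every point. Apply Fatou's lemma, first as $R\to\infty$ and then as $n\to\infty$.
\end{proof}

\end{document}
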